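# Free groups and the orbit space of immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cervera, Mascaró and Michor proved that the space of proper immersions $M\to N$ modulo $\mathrm{Diff}(M)$ is Hausdorff, and conjectured that the same holds for all immersions. We determine exactly when this is true. In positive codimension, the orbit space is Hausdorff if and only if no immersion $M\to N$ is invariant under a nonabelian free group of diffeomorphisms. The same condition is equivalent to the existence of a slice at every immersion. In particular, the conjecture holds for $M=\mathbb R$ and fails for immersions $\mathbb R^2\to\mathbb R^3$. For arbitrary $M$ and $N$, we prove separation and the slice theorem at every immersion with finite fibres.

## 1. Introduction

Let $M$ and $N$ be connected, second countable smooth manifolds without boundary, of dimensions $1\le m\le n$. Put
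$$\mathcal B=\mathrm{Imm}(M,N)/\mathrm{Diff}(M),\qquad G_i=\{f\in \mathrm{Diff}(M): i\circ f=i\}.$$
An immersion $i$ is *free* if $G_i$ is trivial. We write $F_2$ for the free group of rank two.

Spaces of maps carry either the Whitney $C^\infty$ topology or the *manifold topology* used in [CMM] and [Mi]. The latter refines the former by declaring open each class of maps that agree outside compact sets. Our results hold for both topologies, except that smoothness refers to the manifold topology.

Embed $N$ in some $\mathbb R^\ell$, $\ell>n$, and give it the induced metric. Let $\nu_i$ be the normal bundle of $i$ in $N$, and put $\tau(x,v)=\exp_{i(x)}v$. Let $\mathcal O_i\subset\nu_i$ be the open set on which $\tau$ is defined and is a local diffeomorphism. A section $s$ of $\mathcal O_i$ gives an immersion $i_s(x)=\exp_{i(x)}s(x)$. The group $G_i$ acts on sections by $s\mapsto s\circ g$, and $i_{s\circ g}=i_s\circ g$.

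A *slice at $i$* is a $G_i$-invariant open neighbourhood $S$ of $0$ in the space of sections of $\mathcal O_i$ such that, for $s,s'\in S$ and $f\in\mathrm{Diff}(M)$,
$$i_s=i_{s'}\circ f\quad\Longrightarrow\quad f\in G_i\ \text{ and }\ s=s'\circ f. \tag{1}$$
A slice identifies an open neighbourhood of the orbit of $i$ with $S\times_{G_i}\mathrm{Diff}(M)$, and an open neighbourhood of $[i]\in\mathcal B$ with $S/G_i$; see Section 2.

### Previous results

The main results of [CMM] are that the orbit space of *proper* immersions is Hausdorff, that free proper immersions form a principal bundle, and that the orbit types give a stratification. The last statement is proved under a lifting hypothesis on $M$ [CMM, 3.3]. After their Theorem 2.1, the authors state that they believe the whole of $\mathcal B$ to be Hausdorff but were unable to prove it.

The later literature mostly concerns compact $M$. Michor and Mumford [MM] describe the slices and the orbifold structure for closed plane curves; see [BBM] for a survey. Mennucci [Me] gives a complete, quantitative proof of the manifold structure for freely immersed closed curves. Diez and Rudolph [DR] develop general slice theorems and a stratification theory for proper actions. The action considered here need not be proper, since $G_i$ can be infinite and discrete. To my knowledge, [CMM, Theorem 2.1] has remained the best general result on the Hausdorff question.

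### New results

**Theorem 1.** *Let $m<n$. The following are equivalent.*

- (a) *$\mathcal B$ is Hausdorff.*
- (b) *Every orbit is closed.*
- (c) *The orbit space of free immersions is Hausdorff.*
- (d) *There is a slice at every immersion.*
- (e) *The free immersions form an open set.*
- (f) *There is no immersion $k:M\to N$ such that $G_k$ contains a copy of $F_2$.*

For $m=n$ the space $\mathcal B$ is discrete (Section 2), so this answers the question in all dimensions. Assertion (e) is stated without hypotheses in [CMM, Theorem 1.5]. Theorem 1 shows that it can fail at non-proper immersions.

The positive direction follows from a pointwise theorem, valid for all $M$ and $N$. Say that $k$ is *uniformly $\delta$-close* to $i$ if, as maps into $\mathbb R^\ell$,
$$|k-i|\le\delta,\qquad |dk(u)-di(u)|\le\delta\,|di(u)|\quad\text{for all }u\in TM.$$

**Theorem 2.** *Suppose that the immersion $i$ satisfies one of the following conditions.*

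- (i) *Every fibre $i^{-1}(y)$ is finite.*
- (ii) *For some $\delta>0$, no immersion $k:M\to N$ uniformly $\delta$-close to $i$ has a copy of $F_2$ in $G_k$.*

*Then there is a slice at $i$, and $[i]$ can be separated from every other point of $\mathcal B$ by disjoint open sets.*

Condition (i) covers all proper immersions and all injective immersions. Nothing is assumed about the second point of $\mathcal B$.

**Corollary 3.** *Let $m<n$.*

1. *If $M=\mathbb R^m$ with $m\ge2$, then for every $N$ the space $\mathcal B$ is not even $T_1$.*
2. *If $n\ge 2m$, then $\mathcal B$ is Hausdorff if and only if $F_2$ has no smooth, free, proper action on $M$.*
3. *If the number of ends of $M$ is finite and at least two, then $\mathcal B$ is Hausdorff. This includes $M=\mathbb R$.*
4. *If $M$ is a closed surface minus a finite set, then $\mathcal B$ is Hausdorff if and only if $M$ is not the plane.*

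**Corollary 4.** *Assume (f), and use the manifold topology. For each conjugacy class of isotropy groups, the corresponding subset of $\mathcal B$ is a Hausdorff smooth manifold, modelled near $[i]$ on $C_c^\infty(\nu_i)^{G_i}$. The free immersions form a smooth principal $\mathrm{Diff}(M)$-bundle over an open subset of $\mathcal B$.*

Corollary 4 needs neither properness nor the lifting hypothesis.

To prove Theorem 2, we attach to $i$ a labelled graph that does not change under Whitney-small perturbations (Section 5). Its automorphism group acts by exact symmetries on a uniformly close immersion (Section 6). A combinatorial lemma (Section 4) then shows that, in the absence of free subgroups, sufficiently good approximate symmetries are exact.

## 2. Preliminaries

For an immersion $j$, let $d_j$ be the induced path metric on $M$, with open balls $B_j(x,r)$ and closed balls $\bar B_j(x,r)$.

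**The group $G_i$ acts freely and properly on $M$** (compare [CMM, 1.3, 3.1]). The fixed set of $g\in G_i$ is closed, and it is open because $i$ is locally injective. So the action is free. It is also isometric for $d_i$. If $i$ is injective on $B_i(x,r)$, then distinct points of $G_ix$ are at distance at least $r$. Hence for each $y$ there is at most one $g$ for which $gB_i(x,r/4)$ meets $B_i(y,r/4)$. This gives properness.

**Local splitting.** We use the standard fact that
$$\Psi_i:\{\text{sections of }\mathcal O_i\}\times\mathrm{Diff}(M)\to\mathrm{Imm}(M,N),\qquad (s,f)\mapsto i_s\circ f,$$
is a local homeomorphism, and a local diffeomorphism in the manifold topology. See [Mi, §§7, 10, 13] and the proof of [CMM, 1.5].

To recall the reason, let $p:\nu_i\to M$ be the projection. Composition identifies the domain of $\Psi_i$ with the open set of maps $h:M\to\mathcal O_i$ for which $p\circ h$ is a diffeomorphism. The inverse is $h\mapsto(h\circ(ph)^{-1},ph)$. If $\mathcal O_i$ carries the metric pulled back by $\tau$, then $h\mapsto\tau\circ h$ is the identity in exponential charts.

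Thus $\Psi_i$ is open, and (1) gives the local descriptions stated in the introduction. It also shows that, for $s\in S$, the group $G_{i_s}$ is the stabilizer of $s$ in $G_i$. In particular (d) implies (e). If $m=n$, then $\nu_i=0$, so all orbits are open.

**Whitney neighbourhoods.** Take a locally finite family of compact subsets of $M$, and on each of them require $j$ to be sufficiently $C^2$-close to $i$. This defines a neighbourhood of $i$ in both topologies. We call it a *Whitney neighbourhood*.

## 3. Free groups give counterexamples

**Proposition 5.** *Let $m<n$, and suppose that $G_k$ contains $F_2$ for some immersion $k$. Then some free immersion is the limit of a sequence of non-free immersions. Moreover, the closure of some free orbit contains a different free orbit.*

*Proof.* Choose a subgroup $F\subset G_k$ that is free on infinitely many generators $g_1,g_2,\dots$. Choose an open set $O\cong\mathbb R^m$ in $M$ and a chart $\mathbb R^m\times\mathbb R^{n-m}$ of $N$ such that $k(z)=(z,0)$ on $O$. The translates $gO$, $g\in F$, are disjoint, since $k|O$ is injective and $F$ acts freely. Take $\beta\in C_c^\infty(O)$ equal to $1$ on a ball. By properness, the translates of its support form a locally finite family.

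The set $k(M)$ has measure zero. By Fubini's theorem there is $z_0$ with $\beta(z_0)=1$ such that
$$V=\{v\in\mathbb R^{n-m}:(z_0,v)\notin k(M)\}$$
has full measure. Choose distinct $v_0,v_1,v_2,\dots$ and $v_\infty$ in $V$ with $v_l\to v_\infty$.

For any function $c:F\to V$, define a smooth immersion $k_c$ by
$$k_c(gz)=(z,\beta(z)c(g))\quad(g\in F,\ z\in O),\qquad k_c=k\ \text{ elsewhere}.$$
Then $k_c\circ g=k_{c(g\,\cdot)}$ for $g\in F$, and
$$k_c^{-1}(z_0,v)=\{gz_0:c(g)=v\}\qquad(v\in V). \tag{2}$$
Changing only $c(1)$ changes $k_c$ on a fixed compact set, and does so continuously in both topologies. If $c$ takes some value exactly once, then by (2) the group $G_{k_c}$ fixes a point, so $k_c$ is free.

*The free immersions are not open.* Put $c(1)=v_\infty$, and put $c(w)=v_l$ if the reduced word $w$ ends in $g_l^{\pm1}$. Then $k_c$ is free. Let $c_l$ agree with $c$ except that $c_l(1)=v_l$. Left multiplication by $g_l$ preserves the last letter of every word other than $1$ and $g_l^{-1}$, and $c_l(g_l^{-1})=c_l(1)=c_l(g_l)$. So $c_l(g_l\,\cdot)=c_l$. Thus $k_{c_l}$ is not free, while $k_{c_l}\to k_c$.

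*A free orbit is not closed.* Now put $c(w)=v_l$ if $w$ ends in the positive letter $g_l$, and $c(w)=v_0$ for all other $w$, including $w=1$. Then
$$c(g_lw)=c(w)\quad(w\ne1),\qquad c(g_l)=v_l.$$
Hence $k_c\circ g_l\to k_{c'}$, where $c'$ agrees with $c$ except that $c'(1)=v_\infty$. The immersion $k_{c'}$ is free. Its image contains $(z_0,v_\infty)$ and the image of $k_c$ does not, so their orbits are different.

It remains to show that $k_c$ is free. Let $f\in G_{k_c}$. By (2), $f(z_0)=gz_0$ for some $g\in F$. Then $h=g^{-1}f$ fixes $z_0$, and $k_c=k_{c(g\,\cdot)}\circ h$. On each translate of $O$, the maps $k_c$ and $k_{c(g\,\cdot)}$ have the same first coordinate, which is injective there. Near any other point, both equal the locally injective map $k$. So the fixed set of $h$ is open as well as closed. Therefore $f=g$ and $c(g\,\cdot)=c$.

Suppose $g\neq1$. Since $c(g)=c(1)=v_0$, the reduced form of $g$ is $ug_l^{-1}$ for some $l$. Then $c(u)=c(gg_l)=c(g_l)=v_l$, so $u$ ends in $g_l$. This contradicts reducedness. ∎

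## 4. Approximate symmetries of coloured sets

The first lemma is a variant of the classical ping-pong argument for groups with more than two ends. The Cayley graph in it is not locally finite, so we give the whole proof.

**Lemma 6.** *Let a group $\Gamma$ act freely on a set $X$. Let $c$ be a function on $X$, let $L\subset X$ be finite, and put*
$$T=\{t\in\Gamma:\ c(tx)=c(x)\text{ whenever }x\notin L\text{ and }tx\notin L\}.$$
*If $c(Tx_0)$ is infinite for some $x_0$, then $\Gamma$ contains $F_2$, and $c$ is constant on an infinite subset of $\Gamma x_0$.*

*Proof.* Note that $1\in T=T^{-1}$. Make $H=\langle T\rangle$ into a connected graph by joining $h$ to $th$ for $t\in T$. Right translations are graph automorphisms. Choose a finite connected set $K\subset H$ containing $1$ and all $h$ with $hx_0\in L$.

The function $h\mapsto c(hx_0)$ is constant on each component of $H\setminus K$. These components are infinite, since every vertex has infinitely many neighbours. This proves the second assertion. It also shows that $T$ meets infinitely many components. Write $[h]$ for the component containing $h\notin K$.

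Let $g\notin K^{-1}K$. The connected sets $Kg$ and $Kg^{-1}$ miss $K$, so they lie in $[g]$ and $[g^{-1}]$ respectively. The set $H\setminus[g^{-1}]$ is connected, contains $1$, and misses $Kg^{-1}$. Its right translate by $g$ is therefore connected, contains $g$, and misses $K$. Hence
$$(H\setminus[g^{-1}])\,g\subset[g]. \tag{3}$$

Since $K^{-1}K$ is finite, we can choose $t_1,\dots,t_4\in T\setminus K$ in four different components such that $u=t_1^{-1}t_2$ and $v=t_3^{-1}t_4$ lie outside $K^{-1}K$. The vertices $u^{-1},u,v^{-1},v$ are adjacent to $t_1,t_2,t_3,t_4$ respectively. So they lie in four different components. By (3) and induction, every nonempty reduced word in $u^{\pm1},v^{\pm1}$ lies in the component of its last letter. In particular it is not $1$. ∎

**Lemma 7.** *Let $\Gamma$ act freely on a nonempty countable set $X$, and let $c,c':X\to Y$ be maps to a metric space. Assume that $\Gamma$ contains no $F_2$, or that $c$ is finite-to-one on each orbit. Then there is $\varepsilon:X\to(0,\infty)$ such that every $\gamma\in\Gamma$ with*
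$$\operatorname{dist}(c(x),c'(\gamma x))<\varepsilon(x)+\varepsilon(\gamma x)\quad\text{for all }x\in X \tag{4}$$
*satisfies $c=c'\circ\gamma$.*

*Proof.* Put $\Delta(\gamma)=\{x:c(x)\ne c'(\gamma x)\}$. We shall impose finitely many positive upper bounds on each $\varepsilon(x)$, so that (4) fails whenever $\Delta(\gamma)\neq\emptyset$.

*Step 1: infinite $\Delta(\gamma)$.* The group is countable. List the elements with infinite $\Delta$ as $\gamma_1,\gamma_2,\dots$. Inductively choose $y_l\in\Delta(\gamma_l)$ so that the sets $\{y_l,\gamma_ly_l\}$ are pairwise disjoint. On the $l$-th set, require
$$\varepsilon\le\tfrac12\operatorname{dist}(c(y_l),c'(\gamma_ly_l)).$$
Then no $\gamma_l$ satisfies (4).

*Step 2: a finiteness statement.* For finite $K\subset X$, put
$$\Gamma_K=\{\gamma:\Delta(\gamma)\subset K\cup\gamma^{-1}K\},\qquad Y_K=\bigcup_{\gamma\in\Gamma_K}\ \bigcup_{x\in\Delta(\gamma)}\{c(x),c'(\gamma x)\}.$$
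We claim that $Y_K$ is finite. We may assume that there is some $\alpha\in\Gamma_K$. Put $L=K\cup\alpha^{-1}K$, so that $c'\circ\alpha=c$ outside $L$. Let $T$ be as in Lemma 6. By that lemma and our hypothesis, $c(TL)$ is finite.

Let $\gamma\in\Gamma_K$ and $t=\alpha^{-1}\gamma$. If $x,tx\notin L$, then $x,\gamma x\notin K$, and so
$$c(x)=c'(\gamma x)=c'(\alpha tx)=c(tx).$$
Thus $t\in T$. If $x\in\Delta(\gamma)$, then $x$ or $tx$ lies in $L$, so both lie in $TL$. Therefore $c(x)$ and $c'(\gamma x)=c'(\alpha tx)$ belong to the finite set $c(TL)\cup c'(\alpha L)$. This proves the claim.

*Step 3: finite $\Delta(\gamma)$.* Exhaust $X$ by finite sets $\emptyset=K_0\subset K_1\subset\cdots$. For $l\ge1$, let $\delta_l>0$ be a lower bound for the distances between distinct points of $Y_{K_l}$. Require $\varepsilon\le\delta_l/2$ outside $K_{l-1}$.

Suppose that $\Delta(\gamma)$ is finite and nonempty. Let $l\ge1$ be minimal with $\gamma\in\Gamma_{K_l}$. Then some $x\in\Delta(\gamma)$ has $x,\gamma x\notin K_{l-1}$. The values $c(x)$ and $c'(\gamma x)$ are distinct points of $Y_{K_l}$, so (4) fails at $x$. ∎

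## 5. The labelled graph of an immersion

Regard immersions $j:M\to N$ as maps into $\mathbb R^\ell$. Let $P_j(x)$ be the orthogonal projection of $\mathbb R^\ell$ onto $dj(T_xM)^\perp$. Let $|\mathrm{II}_j|$ be the norm, as a bilinear map, of the second fundamental form in $\mathbb R^\ell$.

### 5.1. A scale function

The metric $d_j$ need not be complete, and $|\mathrm{II}_j|$ need not be bounded. We first define a scale that accounts for both.

Let $R$ be the normal retraction onto $N$ of a tubular neighbourhood of $N$ in $\mathbb R^\ell$. Fix a continuous $\lambda:N\to(0,1]$ such that, on the Euclidean ball $B(y,\lambda(y))$, the map $R$ is defined and $\|D^2R\|\le1/\lambda(y)$. Put
$$\kappa_j=\frac{\lambda\circ j}{1+|\mathrm{II}_j|}.$$

A *route* from $x$ is a piecewise smooth path starting at $x$ that either has an endpoint or eventually leaves every compact set. Its *$j$-cost* is its $j$-length, plus the value of $\kappa_j$ at the endpoint if there is one. Let $\rho_j(x)$ be the infimum of the $j$-costs of routes from $x$.

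Since small closed balls are compact, $\rho_j>0$. Also $\rho_j\le\kappa_j\le1$, the function $\rho_j$ is $1$-Lipschitz for $d_j$, and $\rho_{j\circ f}=\rho_j\circ f$ for every diffeomorphism $f$.

An inextendible geodesic of finite length eventually leaves every compact set. So all geodesics from $x$ exist up to any length less than $\rho_j(x)$. The usual proof of the Hopf–Rinow theorem then shows that, for $r<\rho_j(x)$, the ball $\bar B_j(x,r)$ is compact and each of its points is joined to $x$ by a minimizing geodesic.

**Lemma 8.** *For every continuous $\epsilon:M\to(0,\infty)$, there is a Whitney neighbourhood of $i$ on which $|\rho_j-\rho_i|<\epsilon$.*

*Proof.* Call $j$ *$t$-comparable* to $i$ on a set if there the ratios $\kappa_j/\kappa_i$ and $|dj(u)|/|di(u)|$, $u\neq0$, lie in $(1/t,t)$. We consider only $j$ that are $2$-comparable to $i$ on $M$, including $j=i$. Then $\frac12\le\rho_j/\rho_i\le2$.

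Let $K\neq\emptyset$ be compact, and put $\mu=\min_K\rho_i$. Suppose a route from $x$, of $j$-cost less than $\rho_j(x)+\mu/4$, passes through $y\in K$. Let $z$ precede $y$ on this route, and let $a$ be the $j$-length travelled from $x$ to $z$. The route costs at least $a+\rho_j(y)$, so
$$\rho_j(z)\ge\rho_j(x)-a\ge\rho_j(y)-\mu/4\ge\mu/4.$$
Thus $x$ is joined to $K$ by a path of $i$-length at most $4$ along which $\rho_i\ge\mu/8$.

All such $x$ lie in a compact set $K'$ independent of $j$. Indeed, let $A$ be relatively compact with $\rho_i\ge\mu/8$ on $A$. Covering $A$ by finitely many balls of radius $\mu/32$ centred in $A$ shows that its closed $\mu/16$-neighbourhood is relatively compact. Starting from $K$, apply this finitely many times, intersecting with $\{\rho_i\ge\mu/8\}$ each time.

For $x\notin K'$, all nearly optimal routes from $x$, both for $i$ and for $j$, avoid $K$. Hence if $j$ is $t$-comparable to $i$ outside $K$, then $1/t\le\rho_j/\rho_i\le t$ outside $K'$. In particular $|\rho_j-\rho_i|\le t-1$ there.

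Take a compact exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ with $K_l\subset\operatorname{int}K_{l+1}$. Choose the corresponding sets $K_l'\supset K_l$ increasing, with $K_0'=\emptyset$. Choose $t_l\in(1,2]$ with $t_l-1<\epsilon$ on $K'_{l+1}$. Require $j$ to be $t_l$-comparable to $i$ outside $K_l$, for every $l$. These conditions are locally finite, and they give the desired estimate on each $K'_{l+1}\setminus K'_l$. ∎

**Lemma 9.** *Put $\rho=\rho_j(x)$. For $y,z\in\bar B_j(x,\rho/10)$ and $t=d_j(y,z)$,*
$$|j(z)-j(y)|\ge\tfrac45t,\qquad |P_j(y)(j(z)-j(y))|\le \frac{t^2}{\rho},\qquad \|P_j(z)-P_j(y)\|\le\frac{2t}{\rho}. \tag{5}$$
*If $|p-j(x)|\le\rho/100$, then $|j-p|^2$ has exactly one critical point in $\bar B_j(x,\rho/10)$. This point is nondegenerate, minimizes $|j-p|$ on the ball, and lies within distance $3|p-j(x)|$ of $x$.*

We call this point the *foot of $p$ near $x$*. By nondegeneracy it depends smoothly on $p$.

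*Proof.* Since $t<\rho_j(y)$, a minimizing geodesic joins $y$ to $z$. It stays in $\bar B_j(x,\rho/5)$, where $|\mathrm{II}_j|\le1/\rho_j\le2/\rho$. Taylor's formula gives $|j(z)-j(y)-tu|\le t^2/\rho$, where $u\in dj(T_yM)$ is its initial unit vector. Together with $t\le\rho/5$ and $\|dP_j\|\le|\mathrm{II}_j|$, this proves (5).

On $\bar B_j(x,\rho/5)$, the Hessian of $\frac12|j-p|^2$ is at least $1-2(\frac15+\frac1{100})>0$ times the metric. This gives uniqueness and nondegeneracy. A minimum point $y$ on $\bar B_j(x,\rho/10)$ satisfies $|j(y)-j(x)|\le2|p-j(x)|$. By (5), $d_j(x,y)\le3|p-j(x)|$. So $y$ is an interior point, and hence critical. ∎

### 5.2. Marks and labels

From now on, $\eta>0$ is smaller than a constant depending only on $\ell$. All constants implied by $O(\cdot)$ depend only on $\ell$.

For $r\in2^{\mathbb Z}$, put $\Lambda_r=(r/\sqrt\ell)\,\mathbb Z^\ell$. Every point of $\mathbb R^\ell$ lies within $r/2$ of $\Lambda_r$. Fix $\theta\in(\frac12,1)$. A *mark* of $j$ is a triple $(x,r,p)$, with $x\in M$, $r\in 2^{\mathbb Z}$ and $p\in\Lambda_r$, such that
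$$p-j(x)\perp dj(T_xM),\qquad |p-j(x)|<\theta r,\qquad \eta\rho_j(x)<r<4\eta\rho_j(x). \tag{6}$$
We write a mark as $b=(x_b,r_b,p_b)$, and denote the set of marks by $X_j$.

Let $\mathrm{Sym}_\ell$ be the space of symmetric matrices. For each $r$, fix a *rounding map* $Q_r$ from $\mathbb R^\ell\times\mathrm{Sym}_\ell$ to itself that moves the first component by at most $\eta r$ and the second by at most $\eta$. The *label* of $b$ is $(r_b,p_b,q_b,A_b)$, where
$$(q_b,A_b)=Q_{r_b}\big(j(x_b),P_j(x_b)\big).$$

Call the parameters $\eta,\theta,(Q_r)$ *generic for $i$* if the following holds whenever $p\in\Lambda_r$ and $x$ is a nondegenerate critical point of $|i-p|^2$: none of the three inequalities in (6) is an equality for $j=i$, and $Q_r$ is constant near $(i(x),P_i(x))$.

There are only countably many such triples $(x,r,p)$. So for any two immersions there are parameters generic for both, with $\eta$ arbitrarily small. One avoids countably many values of $\eta$ and $\theta$, and lets $Q_r$ round to a generic translate of a fine cubical grid.

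The following properties hold for every immersion $j$, without genericity. Put $\omega(x)=\eta\rho_j(x)$. Call a mark $b$ *near $x$* if $d_j(x,x_b)\le\rho_j(x)/10$.

**(M1)** *A mark $b$ near $x$ satisfies $\omega(x)/2<r_b<5\omega(x)$. Among the marks near $x$, it is determined by $(r_b,p_b)$. Only finitely many marks are near $x$.*

The bounds follow from (6) and the Lipschitz property of $\rho_j$. Suppose $b$ and $b'$ are near $x$ and share $(r,p)$. Then (5) gives $d_j(x_b,x_{b'})\le3r$, so both points are the foot of $p$ near $x_b$. Finally, only finitely many pairs $(r_b,p_b)$ can occur.

**(M2)** *The balls $\bar B_j(x_b,10r_b)$ are compact and form a locally finite family. Each point $x$ lies in $O(1)$ of them, and the corresponding marks are near $x$.*

Indeed $10r_b<40\eta\rho_j(x_b)$. This gives compactness. It also shows that a point $x$ of the ball satisfies $d_j(x,x_b)=O(\omega(x))$ and $|p_b-j(x)|=O(\omega(x))$. Now (M1) gives the bound $O(1)$. Likewise, any such ball that meets $B_j(x,\rho_j(x)/20)$ belongs to a mark near $x$. This gives local finiteness. In particular $X_j$ is countable.

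**(M3)** *For every $x$ there is a mark $b$ with $r_b\ge\frac32\omega(x)$, $|p_b-j(x)|\le r_b/2$ and $d_j(x,x_b)\le2r_b$.*

Choose $r\in2^{\mathbb Z}$ with $\frac32\omega(x)\le r<3\omega(x)$, and $p\in\Lambda_r$ within $r/2$ of $j(x)$. The foot $y$ of $p$ near $x$ has $d_j(x,y)\le2r$. So $\rho_j(y)=(1+O(\eta))\rho_j(x)$, and $(y,r,p)$ is a mark.

### 5.3. The graph and its colours

Consider the Euclidean normal bundle
$$E_j=\{(x,y)\in M\times\mathbb R^\ell: y-j(x)\perp dj(T_xM)\},\qquad e(x,y)=y.$$
It is an $\ell$-manifold, with zero section $\{(x,j(x))\}$.

For a mark $b$, let $B_b=B(p_b,2r_b)\subset\mathbb R^\ell$. For $y\in\bar B_b$, let $\pi_b(y)$ be the foot of $y$ near $x_b$. By Lemma 9,
$$d_j(\pi_b(y),x_b)\le9r_b,\qquad |y-j(\pi_b(y))|\le3r_b. \tag{7}$$
The set $W_b=\{(\pi_b(y),y):y\in B_b\}$ is open in $E_j$, and $e$ maps it diffeomorphically onto $B_b$. Put $W_j=\bigcup_bW_b$.

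If $b$ is the mark given by (M3), then uniqueness of feet gives
$$(x,j(x)+v)\in W_b\ \text{ and }\ |j(x)+v-p_b|\le r_b\qquad\text{for all normal }v\text{ at }x\text{ with }|v|\le\omega(x)/4. \tag{8}$$
So $W_j$ contains the zero section. Each $W_b$ is connected and meets the zero section, so $W_j$ is connected.

Call marks $b,b'$ *adjacent* if $W_b\cap W_{b'}\neq\emptyset$, allowing $b=b'$. This makes $X_j$ a connected labelled graph.

**(M4)** *If $b$ and $b'$ are adjacent, then $d_j(x_b,x_{b'})\le100\eta\rho_j(x_b)$. Conversely, if $d_j(x_b,x_{b'})\le\rho_j(x_b)/20$, then $\pi_b=\pi_{b'}$ on all of $B_b\cap B_{b'}$.*

The first statement follows from (7), which gives $d_j(x_b,x_{b'})\le36\eta(\rho_j(x_b)+\rho_j(x_{b'}))$. In the second, $\pi_{b'}(y)$ is a critical point of $|j-y|^2$ in $\bar B_j(x_b,\rho_j(x_b)/10)$, so it equals $\pi_b(y)$.

Thus $W_j$ is obtained by gluing the balls $B_b$ of adjacent marks along their full intersections. Consequently, every isomorphism of labelled graphs $\gamma:X_j\to X_{j'}$ induces a diffeomorphism $W_j\to W_{j'}$ that preserves $e$ and maps $W_b$ onto $W_{\gamma b}$.

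By (M1) and (M4), the marks adjacent to a given mark have distinct labels. So an automorphism fixing a mark fixes its neighbours, and is the identity. If an automorphism $\gamma$ fixes a point of $W_b$, then $\gamma b$ is adjacent to $b$ and has the same label, so $\gamma b=b$. Hence **$\mathrm{Aut}(X_j)$ acts freely on $X_j$ and on $W_j$.**

Finally, define the *colour* of a mark by
$$c_j(b)=j\circ\pi_b:\bar B_b\to\mathbb R^\ell.$$
Identify $\bar B_b$ with the unit ball by translation and scaling. All colours then lie in the metric space $Y=C(\bar B(0,1),\mathbb R^\ell)$ with the supremum norm. Graph isomorphisms are required to preserve labels, but not colours.

All these constructions are natural. If $j=j'\circ f$, then $(x,r,p)\mapsto(f(x),r,p)$ is an isomorphism $X_j\to X_{j'}$ that also preserves colours.

**Lemma 10 (stability).** *Let the parameters be generic for $i$, and let $\varepsilon:X_i\to(0,\infty)$. There is a Whitney neighbourhood $U$ of $i$ such that each $j\in U$ admits an isomorphism of labelled graphs $X_i\to X_j$, $b\mapsto b^j$, with*
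$$d_i(x_b,x_{b^j})<r_b,\qquad \|c_j(b^j)-c_i(b)\|<\varepsilon(b).$$

*Proof.* Require $|j-i|<1$, and require $j$ to be $2$-comparable to $i$. By Lemma 8, we may also prescribe arbitrary $C^2$-closeness of $j$ to $i$, and $C^0$-closeness of $\rho_j$ to $\rho_i$, on each member of a locally finite family of compact sets.

*Marks persist.* For $b\in X_i$, choose an open $d_i$-ball $O_b$ about $x_b$ of radius less than $r_b$. Take it so small that the inequalities in (6) hold on $\bar O_b$ for $i,r_b,p_b$, and that $(i,P_i)$ maps $\bar O_b$ into an open set on which $Q_{r_b}$ is constant. By (M1) and (M2), distinct marks with the same $(r,p)$ have disjoint balls $O_b$.

Nondegenerate critical points persist under $C^2$-small perturbations. So if $(j,\rho_j)$ is close enough to $(i,\rho_i)$ on $\bar O_b$, then $|j-p_b|^2$ has a critical point in $O_b$. Every such point gives a mark of $j$ with the label of $b$. This mark is unique by (M1) and (M2) applied to $j$. Call it $b^j$. The map $b\mapsto b^j$ is injective.

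*No other marks appear.* Cover $M$ by a locally finite family of compact sets $C$. For marks of $j$ based in $C$, the pair $(r,p)$ lies in a finite set independent of $j$. For each such pair, consider the compact set
$$C\setminus\bigcup\{O_b:(r_b,p_b)=(r,p)\}.$$
No point of this set satisfies (6) for $i$ with weak inequalities. Such a point would be a nondegenerate critical point by Lemma 9, and hence a mark by genericity. By compactness, the same is true for $j$ once $(j,dj,\rho_j)$ is close enough to $(i,di,\rho_i)$ on $C$. So $b\mapsto b^j$ is bijective.

*Adjacency is preserved.* The balls $B_b$ are unchanged. The metrics and scale functions change by factors of at most $2$, and $x_b$ moves by less than $r_b$. So the first estimate in (M4), for either immersion, implies the hypothesis of the second statement of (M4) for the other. Hence adjacency is preserved in both directions.

*Colours change little.* By (7), the nondegenerate critical points $\pi_b(y)$ lie in the interior of $\bar B_i(x_b,10r_b)$. Under a sufficiently $C^2$-small change of $i$ on this ball, they persist and move arbitrarily little, uniformly for $y$ in the compact set $\bar B_b$. The perturbed point has $d_j$-distance at most $22r_b$ from $x_{b^j}$, so it is $\pi_{b^j}(y)$. This gives the estimate on colours. By (M2), the conditions imposed are locally finite. ∎

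## 6. Realizing the automorphisms of the graph

The averaging formula in the next proof comes from work on manifold fitting; see [FILN, §12] and also [FMN]. We apply it on $W_i$ instead of $\mathbb R^\ell$. Since it uses only the labels, its result is invariant.

**Proposition 11.** *For every immersion $i:M\to N$, there is an immersion $k:M\to N$, uniformly $O(\eta)$-close to $i$, such that $\Gamma=\mathrm{Aut}(X_i)$ embeds in $G_k$.*

*Proof.* Fix a smooth $\chi:\mathbb R^\ell\to[0,1]$ that equals $1$ on $\bar B(0,1)$ and has compact support in $B(0,2)$. Put $\chi_b=\chi((e-p_b)/r_b)$ on $W_b$, and extend it by zero. On the open set $W^\circ=\{\sum_b\chi_b>0\}$, define
$$\beta_b=\frac{\chi_b}{\sum_{b'}\chi_{b'}},\qquad \Phi_b=A_b(e-q_b),\qquad \Phi=\sum_b\beta_b\Phi_b,\qquad A=\sum_b\beta_bA_b.$$
The sums are locally finite by (7) and (M2). The set $W^\circ$ and the functions $\Phi$ and $A$ are $\Gamma$-invariant.

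*Estimates.* Let $w=(x,i(x)+v)\in W^\circ$, and write $P=P_i(x)$ and $\omega=\eta\rho_i(x)$. There are $O(1)$ marks $b$ with $w\in W_b$. For each of them $r_b$ is comparable to $\omega$, and both $d_i(x,x_b)$ and $|v|$ are $O(\omega)$. By (5) and the rounding bounds,
$$A_b=P+O(\eta),\qquad e(w)-q_b=O(\omega),\qquad P(e(w)-q_b)=v+O(\eta\omega).$$
Consequently,
$$\Phi_b(w)=v+O(\eta\omega),\qquad \Phi(w)=v+O(\eta\omega),\qquad A(w)=P+O(\eta). \tag{9}$$

Let $\Pi(w)$ be the spectral projection of $A(w)$ for the eigenvalues greater than $\frac12$. All eigenvalues are within $O(\eta)$ of $0$ or $1$. So $\Pi$ is a smooth function of $A$ with derivative $O(1)$, and $\Pi(w)=P+O(\eta)$. The set
$$Z=\{w\in W^\circ:\Pi(w)\Phi(w)=0\}$$
is $\Gamma$-invariant. Since $P$ is injective on the range of $\Pi(w)$, the set $Z$ is also the zero set of
$$H(x,v)=P\,\Pi(w)\Phi(w)=v+O(\eta\omega). \tag{10}$$
In particular, $|v|=O(\eta\omega)$ on $Z$.

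Now let $v$ be any normal vector at $x$ with $|v|\le\omega/4$. By (8), $w\in W^\circ$ and $\sum_b\chi_b(w)\ge1$. Using $e$ as a local coordinate, we get $d\beta_b=O(1/\omega)$. Since $\sum_b d\beta_b=0$, we have at $w$
$$d\Phi=\sum_b\beta_bA_b+\sum_b(\Phi_b-v)\,d\beta_b=P+O(\eta),\qquad dA=\sum_b(A_b-P)\,d\beta_b=O(\eta/\omega).$$
With (9), this gives
$$d(\Pi\Phi)_w=P+O(\eta). \tag{11}$$

*The set $Z$ is a graph.* By (10) and (11), the map $v\mapsto v-H(x,v)$ is a contraction of the closed ball of radius $\omega/4$ in the normal space at $x$. Let $\sigma(x)$ be its fixed point. Then $|\sigma|=O(\eta\omega)=O(\eta^2\rho_i)$, and $\sigma$ is smooth by the implicit function theorem. Thus $Z$ is the graph of $\sigma$ and is diffeomorphic to $M$. The free action of $\Gamma$ on $Z$ becomes a free smooth action on $M$. It preserves $k_0=i+\sigma$, because $k_0$ corresponds to $e|Z$.

*The map $k_0$ is close to $i$.* Let $u\in T_xM$ with $|di(u)|=1$. Differentiating $\sigma=P_i\sigma$ gives
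$$|(1-P)\,d\sigma(u)|\le|\mathrm{II}_i|\,|\sigma|=O(\eta^2).$$
Since $\Pi\Phi$ vanishes on $Z$, (11) gives $|P\,dk_0(u)|=O(\eta)\,|dk_0(u)|$. Together these imply $dk_0(u)=di(u)+O(\eta)$.

*Return to $N$.* Since $|\sigma(x)|=O(\eta^2)\lambda(i(x))$, the map $k=R\circ k_0$ is defined, and $DR(k_0(x))=DR(i(x))+O(\eta^2)$. Here $DR(i(x))$ is the orthogonal projection onto $T_{i(x)}N$, which fixes $di(u)$. So $k$ is uniformly $O(\eta)$-close to $i$. In particular it is an immersion. It is $\Gamma$-invariant because $k_0$ is. ∎

## 7. Proofs of the main results

**Proposition 12.** *Let $i$ satisfy (i) or (ii) of Theorem 2, and let $i'$ be any immersion. There are a compact set $D\subset M$ on which $i$ is injective, and Whitney neighbourhoods $U\ni i$ and $U'\ni i'$, with the following property. If $j=j'\circ f$ with $j\in U$, $j'\in U'$ and $f\in\mathrm{Diff}(M)$, then there is $g\in\mathrm{Diff}(M)$ with*
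$$i=i'\circ g,\qquad f(D)\cap g(D)\neq\emptyset.$$

*Proof.* Choose parameters generic for both $i$ and $i'$, and put $\Gamma=\mathrm{Aut}(X_i)$.

In case (ii), take $\eta$ so small that the immersion of Proposition 11 is uniformly $\delta$-close to $i$. Then $\Gamma$ contains no $F_2$. In case (i), the colouring $c_i$ is finite-to-one on each $\Gamma$-orbit. Indeed, distinct marks in an orbit share $(r,p)$ and so have distinct base points, while $c_i(b)(p_b)=i(x_b)$. So in both cases the hypothesis of Lemma 7 holds.

Fix a mark $b_0\in X_i$ and put $D=\bar B_i(x_{b_0},r_{b_0})$. By (5), $i$ is injective on $D$.

If $X_i$ and $X_{i'}$ are not isomorphic, take any $U,U'$ provided by Lemma 10. By naturality, the equation $j=j'\circ f$ is then impossible.

Otherwise, identify $X_{i'}$ with $X_i$ by a fixed isomorphism. Take $\varepsilon$ from Lemma 7 for the colourings $c_i$ and $c_{i'}$. Take $U$ and $U'$ from Lemma 10 for this $\varepsilon$. If $j=j'\circ f$, the composite
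$$\gamma:X_i\to X_j\to X_{j'}\to X_{i'}$$
satisfies (4), because its middle arrow preserves colours. By Lemma 7, $\gamma$ preserves colours.

The point of $W_b$ over $y\in B_b$ lies on the zero section exactly when $c_i(b)(y)=y$. Therefore the diffeomorphism $W_i\to W_{i'}$ induced by $\gamma$ maps the zero section onto the zero section. As it preserves $e$, it restricts to a diffeomorphism $g$ of $M$ with $i=i'\circ g$.

Evaluating colours at $p_{b_0}$ gives $i(x_{b_0})=i'(x_{\gamma b_0})$, and hence $g(x_{b_0})=x_{\gamma b_0}$. Since $g$ is an isometry from $d_i$ to $d_{i'}$, we have $g(D)=\bar B_{i'}(x_{\gamma b_0},r_{b_0})$. By Lemma 10, the base point of $b_0^{\,j}$ lies in $D$. Its image under $f$ is the base point of $(\gamma b_0)^{j'}$, which lies in $g(D)$. ∎

**Proof of Theorem 2.** Suppose $[i']\neq[i]$. By Proposition 12, the images of $U$ and $U'$ in $\mathcal B$ are disjoint. They are neighbourhoods of $[i]$ and $[i']$, because the quotient map is open.

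For the slice, apply Proposition 12 with $i'=i$. Since $D$ is compact and $i|D$ is injective, there is $a>0$ such that $\tau$ is defined and injective on $\{(x,v)\in\nu_i:x\in D,\ |v|\le a\}$. Choose an open neighbourhood $S_0$ of the zero section such that $|s|<a$ and $i_s\in U\cap U'$ for all $s\in S_0$.

Let $i_s=i_{s'}\circ f$ with $s,s'\in S_0$, and take $g\in G_i$ from Proposition 12. Put $h=g^{-1}f$ and $t=s'\circ g$. Then $i_s=i_t\circ h$, and some point $x$ has $x,h(x)\in D$. The two maps
$$y\mapsto(y,s(y)),\qquad y\mapsto\big(h(y),t(h(y))\big)$$
are lifts of $i_s$ through the local diffeomorphism $\tau:\mathcal O_i\to N$. They agree at $x$ by the choice of $a$. Since $M$ is connected, they agree everywhere. So $f=g$ and $s=s'\circ f$.

Thus (1) holds on $S_0$. It then also holds on the invariant open set $S=\bigcup_{g\in G_i}S_0\circ g$. Indeed, $i_{s\circ g_1}=i_{s'\circ g_2}\circ f$ is equivalent to $i_s=i_{s'}\circ(g_2fg_1^{-1})$. ∎

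**Proof of Theorem 1.** If (f) holds, every immersion satisfies (ii), so Theorem 2 gives (a) and (d). Clearly (a) implies (b) and (c), and Section 2 shows that (d) implies (e). If (f) fails, then (b), (c) and (e) all fail by Proposition 5. ∎

**Proof of Corollary 3.**

(1) Let $k_1:\mathbb R^2\to\mathbb R^2\setminus\{\text{two points}\}$ be the universal covering. Its deck group is $F_2$. Compose $k_1\times\mathrm{id}_{\mathbb R^{m-2}}$ with an embedding $\mathbb R^m\to N$, and apply Proposition 5.

(2) Isotropy groups act freely and properly. Conversely, suppose $F_2$ acts smoothly, freely and properly on $M$. By Whitney's immersion theorem, $M/F_2$ immerses in $\mathbb R^{2m}$, and hence in $N$. The resulting immersion of $M$ violates (f).

(3) We use the classical argument on ends; compare [APV] for surfaces. Suppose $F_2$ acts freely and properly on $M$, and $M$ has $q$ ends, $2\le q<\infty$. Choose a compact connected $K$ whose complement has exactly $q$ components $V_1,\dots,V_q$, one for each end. A suitable power $g$ of a nontrivial element of $F_2$ fixes all ends and satisfies $gK\cap K=\emptyset$. Say $gK\subset V_1$.

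The connected set $M\setminus V_1$ misses $gK$, so it lies in a single $gV_t$. The latter is a neighbourhood of the $t$-th end only. Hence $q=t=2$, and $A=M\setminus V_2$ satisfies $gA\subset V_1\subset A$. The set $C=M\setminus(V_2\cup gV_1)$ is compact and nonempty, and
$$\bigcup_{l\in\mathbb Z}g^lC=\bigcup_{l\ge1}\big(g^{-l}V_1\setminus g^lA\big).$$
The left side is closed by properness, and the right side is open. So both equal $M$. By properness again, $\langle g\rangle$ has finite index in $F_2$, which is impossible. Thus (f) holds.

(4) If $M$ is compact, its isotropy groups are finite. If it has at least two punctures, use (3). If it is the plane, use (1). In the remaining case, $M$ contains closed curves $\alpha,\alpha'$ with intersection number $1$ modulo $2$. An infinite group acting properly would give infinitely many disjoint translates of $\alpha\cup\alpha'$. The corresponding translates of $\alpha$ would be linearly independent in the finite-dimensional space $H_1(M;\mathbb Z/2)$. So all isotropy groups are finite, and (f) holds. ∎

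**Proof of Corollary 4.** By Theorem 2, $\mathcal B$ is Hausdorff and there is a slice $S$ at each $i$. In the manifold topology we may take $S\subset C_c^\infty(\nu_i)$. For $s\in S$, the group $G_{i_s}$ is the stabilizer of $s$ in $G_i$.

This group is conjugate to $G_i$ exactly when $s$ is $G_i$-fixed. For finite $G_i$, this follows by comparing orders. For infinite $G_i$, it follows because a nonzero compactly supported section has finite stabilizer, by properness.

So the sets $S\cap C_c^\infty(\nu_i)^{G_i}$ are charts for the orbit type of $[i]$. A change of charts is locally a restriction of $s\mapsto\mathrm{pr}_1\Psi_{i'}^{-1}(i_s)$, where $\Psi_{i'}^{-1}$ is a local inverse, so it is smooth. If $G_i$ is trivial, then $\Psi_i$ restricts to an equivariant diffeomorphism of $S\times\mathrm{Diff}(M)$ onto an open set. These maps are the principal bundle charts. ∎
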